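\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The conformal volume of tori]{A short elementary proof of the
Montiel--Ros conjecture on the conformal volume of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant proved the conjecture of Montiel and Ros that the torus of reduced
modulus $\tau=x+iy$ has conformal volume $4\pi^2y/(y^2+x^2-x+1)$ when
$|\tau-\frac12|\le\frac32$. His proof evaluates an elliptic integral, truncates
its power series, and verifies a quartic inequality. We replace these steps by
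one application of the Cauchy--Schwarz inequality and two of the inequality of
arithmetic and geometric means. Completing one more square gives the conformal
volume of the Montiel--Ros embedding for all remaining $\tau$, which Bryant
obtained by a Gr\"obner basis computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemann surface and let $(S^n,g_0)$ be the unit sphere. For
a branched conformal immersion $\phi\colon M\to S^n$, let $V(\phi)$ be the area
of $\phi^*g_0$. Following Li and Yau \cite{LY}, put
\[
V_c(\phi)=\sup_\gamma V(\gamma\circ\phi),\qquad
V_c(M,n)=\inf_\phi V_c(\phi),\qquad
V_c(M)=\lim_{n\to\infty}V_c(M,n),
\]
where $\gamma$ runs over the conformal automorphisms of $S^n$. The number
$V_c(M)$ is the \emph{conformal volume} of $M$.

Every torus is conformal to some $T_\tau=\C/(\Z+\tau\Z)$ with
\[
\tau=x+iy,\qquad 0\le x\le\tfrac12,\qquad y\ge\sqrt{1-x^2}.
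\]
We assume these inequalities throughout. Write the points of $T_\tau$ as
$(s+\tau t)/2\pi$ with $s,t\in\R/2\pi\Z$, and set
\[
D=|\tau|^2-x+1=|\tau-\tfrac12|^2+\tfrac34,\qquad
r_1=\frac{|\tau|^2-x}{D},\quad r_2=\frac{1-x}{D},\quad r_3=\frac xD .
\]
The $r_j$ are nonnegative with sum $1$. The \emph{Montiel--Ros embedding} is
\[
f\colon T_\tau\to S^5\subset\C^3,\qquad
f(s,t)=\bigl(\sqrt{r_1}\,e^{it},\ \sqrt{r_2}\,e^{is},\
\sqrt{r_3}\,e^{i(s+t)}\bigr).
\]
We give a new proof of the main theorem of \cite{Br}.

\begin{theorem}[{Bryant \cite[Theorem 2]{Br}}]\label{main}
If $|\tau-\frac12|\le\frac32$, then
\[
V_c(T_\tau)=V_c(f)=V(f)=\frac{4\pi^2y}{y^2+x^2-x+1}.
\]
\end{theorem}

The same method gives the complementary result, whose proof Bryant added in the
2025 version of his paper.

\begin{theorem}[{Bryant \cite[Appendix B]{Br}}]\label{long}
If $|\tau-\frac12|>\frac32$, then
$\displaystyle V_c(f)=\frac{8\pi^2y\sqrt D}{3\sqrt3\,(D-1)}$.
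\end{theorem}

\subsection*{Previous proofs}
Montiel and Ros \cite{MR} proved $V_c(T_\tau)\ge V(f)$ for every $\tau$. They
proved equality for $x=0$ and $y\le\sqrt{5/3}$, and conjectured it for
$|\tau-\frac12|<\frac32$. The difficulty is to show that no conformal
automorphism of $S^5$ increases the area of $f$.

Bryant \cite{Br} bounds $V(\gamma\circ f)$ by a one-dimensional integral, which
he evaluates in an appendix in terms of Legendre's elliptic integral $E$. He
then truncates the power series of $E$, linearizes a $\frac32$-power, and shows
that the resulting quartic polynomial is nonnegative on an octant of an
ellipsoid. For Theorem~\ref{long} he analyses a singular boundary point, and
excludes interior critical points with a Gr\"obner basis found by computer.

Later work shortens parts of this argument. Kang \cite[Lemma 2.1]{K1} follows
it for $x=0$, and writes the quartic as a sum of two nonnegative products.
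Pigazzini \cite[Section 7]{Pi} makes the elimination and the boundary limit
explicit. Both Pigazzini and Kang \cite[proof of Lemma 2.5]{K2} reach the
elliptic integral more quickly, by integrating first along the diagonal of the
torus. For $(r_1,r_2,r_3)=(\frac23,\frac13,0)$, Kang goes on to estimate the
elliptic integral using a completed square, convexity and a weighted
Cauchy--Schwarz inequality. Those estimates serve another purpose and are not
sharp near $\gamma=\mathrm{id}$; the sharp bound is quoted there from earlier
work. The Clifford torus is treated directly in \cite[Proposition 4.1(i)]{K2}.
Every proof of the full Theorem~\ref{main} that I know of follows Bryant's
route.

\subsection*{What is new}
The contribution of this paper is the proof of the upper bounds, in
Sections~\ref{upper} and~\ref{beyond}. We never evaluate the area integral.
Instead we bound it by the geometric mean of two elementary integrals. The
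resulting bound \eqref{key} is at least as strong as Bryant's algebraic bound,
and it is simple enough that three lines of inequalities finish the proof.
Neither theorem requires elliptic integral identities, series estimates,
critical point or boundary analysis, or computer algebra. The case $r_3=0$ and
the endpoint $|\tau-\frac12|=\frac32$ need no separate treatment.

Two preliminary steps in the Lemma are borrowed: merging two of the three
frequencies, from \cite{Br}, and integrating along the diagonal, as in
\cite{Pi,K2}. The lower bound is due to Montiel and Ros, and
Section~\ref{lower} gives a short form of its proof. All these steps are
proved below. We rely only on the three standard facts in the next section,
which the earlier proofs also use.

\section{Preliminaries}\label{prelim}

Angle brackets denote the mean of a function over all its angular variables,
each of which runs over $\R/2\pi\Z$. A dot denotes the real Euclidean inner
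product.

\smallskip
\noindent\textbf{Two circle integrals.} For $w\in\C$ and real $A>|w|$,
\begin{equation}\label{circle}
\av{\frac1{A-\re(we^{i\theta})}}=\frac1{(A^2-|w|^2)^{1/2}},\qquad
\av{\frac1{(A-\re(we^{i\theta}))^2}}=\frac A{(A^2-|w|^2)^{3/2}}.
\end{equation}
The first is the textbook integral of $1/(A-|w|\cos\theta)$. The second follows
by differentiating in $A$.

\smallskip
\noindent\textbf{Conformal factors} (see \cite{MR}). As $\gamma$ runs over the
conformal automorphisms of $S^n$, the metrics $\gamma^*g_0$ are exactly those
given at $p\in S^n$ by
\begin{equation}\label{factor}
\frac{1-|a|^2}{(1-a\cdot p)^2}\,g_0,\qquad a\in\R^{n+1},\quad |a|<1.
\end{equation}
In particular, $V_c(\phi)$ does not change when $S^n$ is included equatorially
in a larger sphere, since extra components of $a$ only decrease the numerator.
Hence $V_c(M)\le V_c(\phi)$ for every branched conformal immersion $\phi$.

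\smallskip
\noindent\textbf{Hersch's lemma} \cite{He,LY}. If $m$ is a Borel probability
measure on $S^n$ without atoms, then $\int\gamma\,dm=0\in\R^{n+1}$ for some
conformal automorphism $\gamma$ of $S^n$.

\smallskip
The conformal class of $T_\tau$ is represented by the metric
\[
g_\tau=|ds+\tau\,dt|^2=ds^2+2x\,ds\,dt+|\tau|^2dt^2,
\]
which has area element $y\,ds\,dt$. We have
\[
f^*g_0=r_1\,dt^2+r_2\,ds^2+r_3\,(ds+dt)^2=g_\tau/D .
\]
So $f$ is conformal, $V(f)=4\pi^2y/D$, and by \eqref{factor}
\begin{equation}\label{J}
V_c(f)=V(f)\,\sup_{a\in\C^3,\ |a|<1}J(a),\qquad
J(a)=\av{\frac{1-|a|^2}{(1-a\cdot f)^2}}.
\end{equation}
Write $r=r_1=1-1/D$. Since $|\tau|\ge1$ and $x\le\frac12$, we have
$D\ge\frac32$, so $\frac13\le r<1$. The condition
$|\tau-\frac12|\le\frac32$ is equivalent to $D\le3$, that is, to $r\le\frac23$.

\section{The upper bound}\label{upper}

For $a=(a_1,a_2,a_3)\in\C^3$ with $|a|<1$, put
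\[
u=|a_1|^2,\qquad v=|a_2|^2+|a_3|^2,\qquad
\lambda=\sqrt{ru},\qquad \mu=\sqrt{(1-r)v},
\]
\[
N=1-|a|^2=1-u-v,\qquad S=1-\lambda^2-\mu^2 .
\]
By Cauchy--Schwarz, $\lambda+\mu\le|a|<1$. In particular $S>2\lambda\mu$.

\begin{lemma}
For every $\tau$ and every $|a|<1$,
\begin{equation}\label{key}
J(a)\le\frac{N\sqrt S}{S^2-4\lambda^2\mu^2}.
\end{equation}
\end{lemma}

\begin{proof}
For a suitable constant $t_0$,
\[
a\cdot f=\lambda\cos(t-t_0)+\re\bigl(w(t)e^{is}\bigr),\qquad
w(t)=\sqrt{r_2}\,\bar a_2+\sqrt{r_3}\,\bar a_3e^{it}.
\]
Since $r_2+r_3=1-r$, we have $|w(t)|\le\mu<1-\lambda$. The second mean in
\eqref{circle} increases with $|w|$. So, for each $t$, replacing $w(t)$ by
$\mu$ does not decrease the mean of $(1-a\cdot f)^{-2}$ over $s$. Averaging
over $t$ and translating by $t_0$, we get
\[
\frac{J(a)}N\le\av{(1-\lambda\cos t-\mu\cos s)^{-2}}.
\]
Substitute $s=t+\theta$, so that
$\lambda\cos t+\mu\cos s=\re\bigl((\lambda+\mu e^{i\theta})e^{it}\bigr)$, and
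average over $t$ by \eqref{circle}. The right side becomes $\av{W^{-3/2}}$,
where
\[
W(\theta)=1-|\lambda+\mu e^{i\theta}|^2=S-2\lambda\mu\cos\theta>0 .
\]
Now Cauchy--Schwarz and the two formulas \eqref{circle} give
\[
\av{W^{-3/2}}^2\le\av{W^{-1}}\av{W^{-2}}
=\frac{S}{(S^2-4\lambda^2\mu^2)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
By the inequality of arithmetic and geometric means,
$S-N=(1-r)u+rv\ge2\lambda\mu$. Hence
\[
S^2-4\lambda^2\mu^2\ \ge\ S^2-(S-N)^2\ =\ N(2S-N).
\]
Both $r$ and $1-r$ are at most $\frac23$, so
$1-S=ru+(1-r)v\le\frac23(1-N)$. This rearranges to the first inequality in
\[
2S-N\ \ge\ \frac{1+S}2\ \ge\ \sqrt S .
\]
Therefore \eqref{key} gives
\[
J(a)\le\frac{2\sqrt S}{1+S}\le1=J(0).
\]
By \eqref{J}, $V_c(T_\tau)\le V_c(f)=V(f)$.
\end{proof}

Since $S<1$ when $a\ne0$, the proof also shows that, in this range, every
conformal automorphism other than an isometry strictly decreases the area
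of~$f$.

\section{The lower bound}\label{lower}

This is the Fourier series argument of \cite{MR} and \cite[Theorem 1]{Br}. In
place of the convex hull computation in \cite{Br}, we use the Poincar\'e
inequality of the equilateral torus directly. The equilateral metric is used
for a related problem on flat tori in \cite[Section 3]{Na}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $\psi\colon T_\tau\to S^n$ be a branched conformal immersion. It is locally
injective away from finitely many points, so its fibres are countable and the
image of the measure $ds\,dt$ has no atoms. By Hersch's lemma, some
$\phi=\gamma\circ\psi$ has $\av{\phi}=0$. Thus
$\phi=\sum c_{jk}e^{i(js+kt)}$ with $c_{00}=0$. Since $j^2-jk+k^2\ge1$ for all
integer pairs $(j,k)\ne(0,0)$, Parseval's identity gives
\[
\av{|\phi_s|^2-\phi_s\cdot\phi_t+|\phi_t|^2}
=\sum(j^2-jk+k^2)|c_{jk}|^2\ \ge\ \sum|c_{jk}|^2=\av{|\phi|^2}=1 .
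\]
By conformality, $\phi^*g_0=h\,g_\tau$ for a function $h\ge0$. That is,
\[
|\phi_s|^2=h,\qquad \phi_s\cdot\phi_t=xh,\qquad |\phi_t|^2=|\tau|^2h .
\]
The inequality therefore reads $D\av h\ge1$, and
\[
V_c(\psi)\ge V(\phi)=4\pi^2y\av h\ge\frac{4\pi^2y}D=V(f).
\]
As $\psi$ and $n$ were arbitrary, $V_c(T_\tau)\ge V(f)$. This completes the
proof of Theorem~\ref{main}.
\end{proof}

\section{The remaining moduli}\label{beyond}

\begin{proof}[Proof of Theorem~\ref{long}]
Now $\frac23<r<1$. We use the notation of Section~\ref{upper}, and keep the
square that was discarded there. Put $P=(1-r)u$ and $Q=rv$. Then $S=N+P+Q$ and
$\lambda^2\mu^2=PQ$, so
\[
S^2-4\lambda^2\mu^2=N(N+2P+2Q)+(P-Q)^2 .
\]
For every real $c$ we have $(P-Q)^2\ge2cN(P-Q)-c^2N^2$. Take $c=\frac32r-1$, so
that $1+c=\frac32r$ and $1-c=\frac12(4-3r)$. Then
\begin{align*}
\frac{S^2-4\lambda^2\mu^2}{N}
&\ge(1-c^2)N+2(1+c)P+2(1-c)Q\\
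&=\frac{3r}4\Bigl[(4-3r)N+4(1-r)u+\tfrac43(4-3r)v\Bigr].
\end{align*}
Because $\frac43(4-3r)\ge3-2r$ and $N+u+v=1$, the bracket is at least
\[
(4-3r)N+4(1-r)u+(3-2r)v\ =\ S+3(1-r)\ \ge\ 2\sqrt{3(1-r)S}.
\]
So \eqref{key} gives
\[
J(a)\le\frac{2}{3r\sqrt{3(1-r)}}.
\]
Equality holds at $a=(\sqrt{3-2/r},0,0)$. Indeed, at this point $N=2(1-r)/r>0$
and $S=3(1-r)$, and $J(a)=NS^{-3/2}$ by \eqref{circle}. Substituting $r=1-1/D$
and using \eqref{J}, we obtain
\[
V_c(f)=\frac{4\pi^2y}D\cdot\frac{2D\sqrt D}{3\sqrt3\,(D-1)}
=\frac{8\pi^2y\sqrt D}{3\sqrt3\,(D-1)}.\qedhere
\]
\end{proof}

\begin{remark}
The following comparison is not used above, but it explains why the algebra is
short. Put $p=1-(\lambda+\mu)^2$, $q=1-(\lambda-\mu)^2$ and $k^2=1-p/q$.
Bryant's elliptic integral formula amounts to
$\av{W^{-3/2}}=\frac2\pi E(k)/(p\sqrt q)$. He uses the estimate
$\frac2\pi E(k)\le1-k^2/4$, whereas \eqref{key} corresponds to the stronger
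estimate $\frac2\pi E(k)\le\sqrt{1-k^2/2}$. The integral is symmetric in $p$
and $q$. Truncating the series destroys this symmetry, while our bound
$\sqrt{(p+q)/2}\,/(pq)$ keeps it. As a result, the bound involves only
$\lambda^2$ and $\mu^2$, in which $N$ and $S$ are affine.
\end{remark}

\end{document}
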